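\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\Nmax}{{\cal N}_{\rm max}}
\newcommand{\Zc}{{\cal Z}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf How many vacua can a renormalizable theory have?}\\[4ex]
{\large\bf Abstract}
\begin{quote}
Renormalizable landscapes proposed for anthropic selection obtain $2^N$ vacua from $N$ scalars.
I prove that a quartic potential can have at least $2.532^N/(3N)$ vacua.
The best earlier count known to me grows as $2.236^N$, and no count can exceed $3^N$.
The extra vacua can scan both the vacuum energy and the Higgs mass parameter.
\end{quote}
\end{center}

\bigskip\noindent
Weinberg related the small vacuum energy to the formation of galaxies~\cite{Weinberg},
and the weak scale might be selected in a similar way~\cite{ABDS}.
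The two tunings amount to $10^{-123}$ and $10^{-34}$ in Planck units,
so this explanation needs about $10^{157}$ vacua.

\smallskip

In a recent essay Strumia stressed that renormalizable Quantum Field Theory can supply them~\cite{Strumia}.
His examples have $2^N$ vacua, where $N$ is the number of real scalars.
He also noted that a quartic potential may have as many as $3^N$ stationary points,
and that it is hard to tell how many are minima.

\smallskip

Here I show that exponentially more than $2^N$ of them can be minima.
The argument is analytic and holds at every $N$.

\subsection*{The counting puzzle}
Let $V(\phi_1,\ldots,\phi_N)$ be a real polynomial of degree four whose quartic part is positive definite.
A {\em vacuum} is a stationary point where the Hessian is positive definite, so that all scalars are massive.
Let $\Nmax(N)$ be the largest possible number of vacua.
Adding potentials that depend on separate fields multiplies their numbers of vacua,
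so $\Nmax^{1/N}$ has a limit. The following is known.
\begin{itemize}
\item[1)] Independent double wells give $2^N$ vacua~\cite{ADK}.
So do interacting scalars with an approximate $\mathbb{Z}_2^N$ symmetry~\cite{GST}.
Recent phenomenology still starts from this count~\cite{Colliders}.

\item[2)] Better examples exist with few variables.
A non-negative quartic in three variables can have ten isolated zeros~\cite{CLR},
and a quartic in two variables can have five minima~\cite{MO}.
Independent copies give $10^{N/3}\approx 2.154^N$ and $5^{N/2}\approx 2.236^N$.
The latter is the best growth rate that I know of.

\item[3)] One always has $\Nmax\le (3^N+1)/2$ (see~\cite{Durfee} for two variables).
Indeed, a small generic linear term keeps all vacua and makes all stationary points non-degenerate.
There are then at most $3^N$ of them by B\'ezout's theorem,
and Morse theory requires at least $m-1$ saddles to connect $m$ minima.
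\end{itemize}
The main result of this article is that, for every $N\ge1$,
\begin{equation}\label{eq:main}
\boxed{\ \Nmax(N)\ \ge\ \frac{\rho^N}{3N},\qquad
\rho^5=10\rho^2+15\rho+2,\qquad \rho=2.532\ldots\ }
\end{equation}
where $\rho$ is the only positive root.
As an illustration, $10^{157}$ vacua need $N=522$ scalars in case 1) and $N=450$ in case 2).
Eq.~\eqref{eq:main} shows that $N=397$ is enough, while 3) shows that $N\ge330$ is necessary.

\smallskip

The proof has two parts.
I first show how to couple many copies of a small quartic so that they compete for the same $N$ fields.
Each way of sharing the fields among the copies produces its own vacua.
I then choose a good small quartic.

\subsection*{Sharing the fields}
Let $G(u_0,\ldots,u_d)\ge0$ be a homogeneous quartic, and let $Z$ be its zero set, the set of its flat directions.
For $1\le j\le d$ consider the $j$-dimensional affine space
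\begin{equation}
A_j=\{u_j=1,\quad u_{j+1}=\cdots=u_d=0\}.
\end{equation}
A point of $Z\cap A_j$ is a {\em trap of order $j$} if
\begin{itemize}
\item[a)] near the point, $Z$ is a smooth manifold that meets $A_j$ transversally;
\item[b)] the coordinate $u_{j-1}$, restricted to $Z\cap A_j$, has a non-degenerate local minimum there.
\end{itemize}
Condition b) is empty if $Z\cap A_j$ is zero-dimensional at the point.

\medskip\noindent
{\bf Lemma.} {\em Suppose that $G$ has at least $g_j$ traps of order $j$, and let $g(z)=\sum_j g_jz^j$.
Then, for every $K\ge1$, $\Nmax(N)$ is at least the coefficient of $z^N$ in $g(z)^K$.}

\medskip\noindent
To prove it, collect the fields into a polynomial in an auxiliary variable $t$,
\begin{equation}
p(t)=t^N+\phi_1t^{N-1}+\cdots+\phi_N .
\end{equation}
Fix distinct real numbers $t_1,\ldots,t_K$.
The Taylor coefficients $p_{k,i}=p^{(i)}(t_k)/i!$ are affine functions of the fields. The potential is
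\begin{equation}\label{eq:V}
V=W+\epsilon\,\phi_1,\qquad
W=\sum_{k=1}^K G\big(p_{k,0},\ \eta\, p_{k,1},\ \ldots,\ \eta^d p_{k,d}\big),
\end{equation}
where first $\eta>0$ and then $\epsilon>0$ are taken small.
The term $W\ge0$ confines the fields to a valley, and $\epsilon\phi_1$ tilts the valley.
Letting real objects degenerate in order to count real solutions is an established idea in enumerative geometry~\cite{RTV},
as is imposing conditions on the Taylor coefficients of a polynomial at several points~\cite{Sottile}.
The point here is that the solutions obtained are all minima.

\smallskip

Pick one trap for each $k$, with orders that satisfy $j_1+\cdots+j_K=N$.
The number of such choices is the coefficient in the Lemma.
Each choice gives a vacuum, in three steps.
\begin{itemize}
\item[1)] {\em Rescaling.} Look near the field configuration $\bar\phi$ that corresponds to
\begin{equation}
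\bar p(t)=\prod_k(t-t_k)^{j_k},\qquad\hbox{and let}\qquad
c_k=\bar p_{k,j_k}=\prod_{l\ne k}(t_k-t_l)^{j_l}\neq0 .
\end{equation}
By Hermite interpolation, the $N$ numbers $p_{k,i}$ with $i<j_k$ are affine coordinates on field space.
They vanish at $\bar\phi$. Define new coordinates $w$ by
\begin{equation}
p_{k,i}=c_k\,\eta^{j_k-i}\,w_{k,i},\qquad 0\le i<j_k .
\end{equation}
Then $p-\bar p$ is polynomial in $(w,\eta)$ and vanishes at $\eta=0$.
The argument of the $k$-th term of $W$ equals $c_k\eta^{j_k}U_k$, where $U_k$ is polynomial in $(w,\eta)$ and
\begin{equation}\label{eq:U}
U_k=(w_{k,0},\ldots,w_{k,j_k-1},1,0,\ldots,0)+{\cal O}(\eta).
\end{equation}
Since $G$ is homogeneous, $W=0$ exactly when all $U_k$ lie in $Z$.
Next, $\phi_1-\bar\phi_1$ is the coefficient of $1/t$ in $(p-\bar p)/\bar p$ at large $t$,
which is the sum of its residues.
The residue at $t_k$ is $p_{k,j_k-1}/c_k$ plus a fixed linear combination of the $p_{k,i}$ with $i<j_k-1$. Hence
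\begin{equation}\label{eq:tilt}
\frac{\phi_1-\bar\phi_1}{\eta}=\sum_k w_{k,j_k-1}+{\cal O}(\eta),
\end{equation}
again a polynomial in $(w,\eta)$.

\item[2)] {\em Minima along the valley.}
Minimize eq.~\eqref{eq:tilt} under the constraints $U_k\in Z$.
At $\eta=0$ the problem splits into $K$ independent ones.
At the chosen traps the constraints are regular by a), and the minimum is non-degenerate by b).
The implicit function theorem, applied to the Lagrange equations, shows that the minimum persists at small $\eta$.
It is a strict local minimum of $\phi_1$ on $\{W=0\}$.

Different choices give different points when $\eta$ is small.
If the orders differ, the points approach different $\bar\phi$.
If the orders agree, they approach different $w$.
There are finitely many choices, so one value of $\eta$ works for all.

\item[3)] {\em Minima of $V$.}
Surround these points by disjoint small closed balls.
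Let $\phi^*$ be the centre of one ball.
On the compact part of its boundary where $\phi_1\le\phi_1^*$, step 2) gives $W>0$.
So $V>V(\phi^*)$ there if $\epsilon$ is small.
On the rest of the boundary the same inequality follows from $W\ge0$.
Thus $V$ has a local minimum inside each ball.

These strict inequalities survive adding a small positive multiple of $(\sum_i\phi_i^2)^2$ and then a small generic linear term.
The first addition makes the quartic part positive definite.
The second makes all stationary points non-degenerate, by Sard's theorem.
Each ball now contains a vacuum.
\end{itemize}
This proves the Lemma. The vacua persist in an open set of couplings, so no exact relation among couplings is needed.

\medskip

A single square already beats the earlier counts. Take
\begin{equation}
G=(u_0^2-u_1^2+u_2^2)^2 .
\end{equation}
It has two traps of order 1, at $u_0=\pm1$, and one trap of order 2, at the bottom of the hyperbola $u_1=\sqrt{1+u_0^2}$.
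So $g=2z+z^2$. The Lemma gives $\binom{K}{N-K}2^{2K-N}$ vacua, which for the best $K$ grows as $(1+\sqrt2)^N\approx2.414^N$, up to a power of $N$.

\subsection*{A quartic with many traps}
A better choice comes from the adjoint of ${\rm SO}(5)$.
Let $\omega$ be a real antisymmetric $5\times5$ matrix, with eigenvalues $0,\pm i\sigma_1,\pm i\sigma_2$ and $\sigma_{1,2}\ge0$. Define
\begin{equation}\label{eq:G}
{\cal G}(\omega)=\Tr\omega^4-\frac14(\Tr\omega^2)^2=(\sigma_1^2-\sigma_2^2)^2\ \ge 0 .
\end{equation}
Its non-vanishing zeros form the cone $\Zc$ over the orbit ${\rm SO}(5)/{\rm U}(2)$.
This is a smooth manifold of dimension 7, and thereby of codimension 3. The matrix
\begin{equation}
E=\omega^3-\frac14(\Tr\omega^2)\,\omega
\end{equation}
vanishes on $\Zc$.
So any three entries of $E$ with independent differentials at a point of $\Zc$ are local equations for $\Zc$.

With indices taken modulo 5, name the ten components of $\omega$ as
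\begin{equation}
x_i=\omega_{i-1,i+1},\qquad y_i=\omega_{i+2,i+3}.
\end{equation}
A cyclic shift of the indices is a symmetry. At $y=0$ one finds
\begin{align}
{\cal G}&=\Big(\sum_i x_i^2\Big)^2-4\sum_i x_i^2x_{i+1}^2,\label{eq:Horn}\\
E_{i-1,i+1}&=\frac{x_i}{2}\big(x_{i-1}^2+x_{i+1}^2-x_i^2-x_{i-2}^2-x_{i+2}^2\big),\qquad
E_{12}=x_1x_2x_4 .\label{eq:E}
\end{align}
Eq.~\eqref{eq:Horn} is the classical Horn form~\cite{Horn}.
The ten traps of order 3 found below are an instance of the ten zeros of~\cite{CLR},
which are known to come from determinantal quartics~\cite{BHORS}.
The gain comes from combining them with traps of higher order.

I restrict ${\cal G}$ to the six-dimensional space with coordinates $(x,u_5)$ given by
\begin{equation}\label{eq:slice}
y_i=u_5+\delta\,(\alpha_i x_{i+1}+\beta_i x_{i+2}),\qquad\hbox{and set}\qquad u_4=a\cdot x,\qquad u_3=b\cdot x .
\end{equation}
The remaining $u_0,u_1,u_2$ are any linear functions of $x$ that complete the coordinate system.
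This restriction is the quartic $G$.
Condition a) holds wherever $A_j$, seen in the space of matrices, is transversal to $\Zc$.
I will show that suitable $a,b,\alpha,\beta,\delta$ give
\begin{equation}\label{eq:g}
g(z)=10z^3+15z^4+2z^5 .
\end{equation}
Traps survive small changes of these parameters, by the implicit function theorem.
So the parameters can be adjusted one after the other, without losing the traps already found.

\begin{itemize}
\item[1)] {\em Two traps of order 5.}
Start from $\delta=0$ and $a=(1,1,1,1,1)$.
On $A_5$ all $y_i=1$, and the function to be minimized is $u_4=\sum_ix_i$.

Consider first the even configurations $x_4=x_1$, $x_3=x_2$.
Then $\omega$ exchanges the vectors that are even and odd under $i\to-i$.
In orthonormal bases its off-diagonal block is the $2\times3$ matrix with rows
\[
R_1=(-\sqrt2,\ -x_0,\ x_2+1),\qquad R_2=(-\sqrt2\,x_1,\ x_2-1,\ 1).
\]
Its singular values are $\sigma_{1,2}$, so ${\cal G}=4F_1^2+F_2^2$ with
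\begin{align*}
F_1&=R_1\cdot R_2=x_0+2x_1+x_2+1-x_0x_2,\\
F_2&=R_1^2-R_2^2=x_0^2-2x_1^2+4x_2+1 .
\end{align*}
Both vanish at the two symmetric points where all $x_i$ equal $X=2\pm\sqrt5$. There the gradients
\[
\nabla F_1=(1-X,\ 2,\ 1-X),\qquad \nabla F_2=(2X,\ -4X,\ 4)
\]
are independent, so the Hessian of ${\cal G}$ has rank 2 on even configurations.

The Hessian with respect to all five $x_i$ is a symmetric circulant matrix.
Its eigenvalues have multiplicities $1,2,2$, and each appears once among the even modes.
Its rank is at most 3, because ${\cal G}\ge0$ vanishes on a manifold of codimension 3.
So the rank is exactly 3, and the kernel is a Fourier plane spanned by $(\cos k\theta)_k$ and $(\sin k\theta)_k$, with $\theta=2\pi/5$ or $4\pi/5$.
The kernel contains all directions in $A_5$ that are tangent to $\Zc$, so there are only two of these.
Hence $A_5$ is transversal to $\Zc$, and the Fourier plane is the tangent plane of the surface $\Zc\cap A_5$.

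The cyclic shift rotates this plane and preserves $u_4$.
Therefore $u_4$ is stationary on the surface, with a Hessian proportional to the metric.
Its sign can be read along the curve $F_1=F_2=0$, with tangent $\xi=(1,\cos\theta,\cos2\theta)$.
The condition $\xi\cdot\nabla F_1=0$ gives $\cos\theta=1/(X-1)$.
So $\theta=2\pi/5$ for $X=2+\sqrt5$, and $\theta=4\pi/5$ for $X=2-\sqrt5$. Furthermore
\[
\nabla u_4=(1,2,2)=\mu\,\nabla(4F_1+F_2),\qquad \mu=\frac1{4-2X}=\mp\frac{1}{2\sqrt5}.
\]
Moving along the curve by $s\xi+{\cal O}(s^2)$ thus changes $u_4$ by
\begin{equation}
-\mu\,(\xi_0^2-2\xi_1^2-4\xi_0\xi_2)\,s^2+{\cal O}(s^3)=5\mu\cos2\theta\ s^2+{\cal O}(s^3).
\end{equation}
In both cases $\mu\cos2\theta>0$. So both points are traps.

\item[2)] {\em Ten traps of order 3 and five of order 4.}
Keep $\delta=0$ and set $u_5=0$, so that $y=0$.
Eq.~\eqref{eq:Horn} vanishes on the five projective conics
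\begin{equation}
C_i:\qquad x_{i-2}=x_{i+2}=0,\qquad x_i^2=x_{i-1}^2+x_{i+1}^2 .
\end{equation}
They meet only at ten {\em nodes}, where $x_i=\pm x_{i+1}$ and the other components vanish.
On $C_0$, away from the nodes, $x_0x_1x_4\ne0$.
By eq.~\eqref{eq:E}, the differentials of $E_{41},E_{13},E_{24}$ at fixed $y=0$ are there non-zero multiples of
$d(x_1^2+x_4^2-x_0^2)$, $dx_2$, $dx_3$.
So the space $y=0$ meets $\Zc$ transversally along the cone over each conic, except at the nodes.

Parameterize $C_i$ as $(x_{i-1},x_i,x_{i+1})=(\cos\psi,1,\sin\psi)$.
A linear form $c\cdot x$ has two simple zeros on $C_i$ if
\[
D_i(c)=c_{i-1}^2+c_{i+1}^2-c_i^2
\]
is positive, and no zeros if it is negative. Choose
\begin{equation}
a=(1+\kappa,1,1,1,1),\qquad b=(2\kappa,3,0,1,0),
\end{equation}
with components numbered from 0 to 4, and with $\kappa>0$ so small that the traps of 1) survive.
Then all $D_i(a)>0$, while all $D_i(b-s_ia)<0$ for the following $s_i$:
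\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\ \hline
s_i&3&0&2&0&1\\
D_i(b-s_ia)&-6\kappa-\kappa^2&4\kappa^2-9&-2&-1&\kappa^2-2\kappa
\end{array}
\]
Let $f=b\cdot x/a\cdot x$. Perturb $a$ and $b$ slightly, preserving these inequalities,
so that at each node $a\cdot x\neq0$ and $f$ has a non-zero derivative along both conics.
Each requirement only excludes the zeros of a non-trivial polynomial in $a,b$.

Now $a\cdot x$ has two simple zeros on each conic. They are not nodes, and $b\cdot x\ne0$ there.
Normalized to $b\cdot x=1$, they are ten transversal points of $A_3$, that is, ten traps of order 3.

In the affine chart $(b-s_ia)\cdot x=1$ the conic $C_i$ is an ellipse,
and $h=a\cdot x$ is a linear function that takes both signs on it.
So $h$ has a positive non-degenerate maximum, where $f=s_i+1/h$ has a non-degenerate minimum.
This point is not a node, because $f$ is stationary there.
The space $A_4$ is transversal to the rays of the cone, and on it $u_3=f$.
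So we get five traps of order 4.

\item[3)] {\em Ten more traps of order 4.}
A small $\delta>0$ opens each node into a hyperbola.
By cyclic symmetry it is enough to study the two nodes $x_2=\pm x_3$, normalized to $a\cdot x=1$.
At such a node, as differentials in all ten components of $\omega$,
\begin{align*}
dE_{41}&=-x_2^2\,dx_0+\cdots,\\
dE_{13}&=x_2(x_3\,dx_3-x_2\,dx_2)+\cdots,\\
dE_{12}&=-x_2^2\,dy_4-x_2x_3\,dy_1,
\end{align*}
where the dots are terms in $dy$.
They are independent, so these three entries are local equations for $\Zc$.

On $A_4$ the equations $E_{41}=E_{13}=0$ determine $x_0,x_2,x_3$ as smooth functions of $(x_1,x_4,\delta)$.
Insert eq.~\eqref{eq:slice} in $E_{12}=0$, use eq.~\eqref{eq:E}, and divide by $x_2$.
Since $y_4=\delta(\alpha_4x_0+\beta_4x_1)$ vanishes at the node, the result is
\begin{equation}
x_1x_4=\delta\,\gamma(x_1,x_4,\delta),\qquad \gamma_0\equiv\gamma(0,0,0)=x_3^2\,(\beta_1\pm\alpha_1),
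\end{equation}
with $\gamma$ smooth. At $\delta=0$ the two axes are the conics $C_2$ and $C_3$.
By 2), the slopes $k_1,k_4$ of $u_3$ along them are non-zero.
Choose $\alpha_1,\beta_1$ so that $k_1k_4\gamma_0>0$ at both nodes.
This is possible because $\beta_1+\alpha_1$ and $\beta_1-\alpha_1$ are independent.
The other four pairs of nodes are controlled in the same way by the other four pairs $\alpha_i,\beta_i$.

Rescale $x_{1,4}=\sqrt\delta\,\zeta_{1,4}$. Up to an additive constant in $u_3$,
\begin{equation}
\zeta_1\zeta_4=\gamma_0+{\cal O}(\sqrt\delta),\qquad
\frac{u_3}{\sqrt\delta}=k_1\zeta_1+k_4\zeta_4+{\cal O}(\sqrt\delta),
\end{equation}
with corrections that are smooth in $(\zeta,\sqrt\delta)$.
The limiting hyperbola is a regular curve.
On its branch $k_1\zeta_1>0$ the function $k_1\zeta_1+k_4\gamma_0/\zeta_1$ has a non-degenerate minimum.
Both properties persist at small $\delta$, giving one trap near each node.
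These ten traps approach the nodes as $\delta\to0$, so they differ from each other and from those of 2).
\end{itemize}
This establishes eq.~\eqref{eq:g}.

\medskip

It remains to count. Let $n_N$ be the coefficient of $z^N$ in $\sum_{K\ge0} g^K=1/(1-g)$. It obeys
\begin{equation}
n_N=10\,n_{N-3}+15\,n_{N-4}+2\,n_{N-5},
\end{equation}
and so does $\rho^N$.
The values $n_6,\ldots,n_{10}=100,\,300,\,265,\,1060,\,4504$ all exceed the corresponding $\rho^N/7$.
By induction $n_N\ge\rho^N/7$ for all $N\ge6$.
Only $1\le K\le N/3$ contribute to $n_N$, so one of these $K$ contributes at least $3\rho^N/(7N)$.
The Lemma then gives eq.~\eqref{eq:main} for $N\ge6$.
For $N\le5$ it follows from $\Nmax\ge2^N$. The proof is complete.

\subsection*{Anthropic scanning}
Many vacua are useful only if their physical parameters differ.
I now show that the improved growth rate carries over to the scan of
the vacuum energy and of the Higgs mass parameter, both evaluated at tree level and at vanishing Higgs field.
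Quantities are in units of the heavy scale.

Fix any $1<r<\rho$.
By eq.~\eqref{eq:main}, some potential $V_{\rm b}$ with $n$ fields has $m\ge r^n$ vacua.
Take $L$ such blocks, so that $N=nL$, and couple them to a Higgs doublet $H$ as in~\cite{ADK}:
\begin{equation}
V=V_0+\sum_{\ell=1}^L\big[V_{\rm b}(\phi^\ell)+J^\ell\cdot\phi^\ell\big]
+\Big(M_0^2+\sum_{\ell=1}^L B^\ell\cdot\phi^\ell\Big)|H|^2+\lambda|H|^4 .
\end{equation}
The vectors $J^\ell,B^\ell$ are drawn independently and uniformly from a small cube that does not depend on $L$.
At $H=0$ the singlets have ${\cal N}=m^L\ge r^N$ vacua.
In the vacuum labelled by $\nu$, the energy and the coefficient of $|H|^2$ form a point $(V_0,M_0^2)+P_\nu$ in the plane.

Let $\Omega$ be the anthropically allowed region of this plane. It can have any shape, and its area $\wp$ is tiny.
The bare parameters $(V_0,M_0^2)$ for which some vacuum falls in $\Omega$ form the set $S=\bigcup_\nu(\Omega-P_\nu)$.
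Its area satisfies
\begin{equation}\label{eq:scan}
\frac{1}{C+1/({\cal N}\wp)}\ \le\ \langle{\rm area}\,S\rangle\ \le\ {\cal N}\wp ,
\end{equation}
where the average is over $J,B$, and the constant $C$ does not depend on $L$ or $\Omega$.
The upper bound is immediate. The lower bound follows from the second-moment method, familiar from random subset sums~\cite{Lueker}.
\begin{itemize}
\item[1)] Take two vacua $\phi(J)\neq\phi'(J)$ of one block.
Their energy difference has gradient $\phi-\phi'$ with respect to $J$.
In a small enough cube one component of this gradient stays away from zero,
so the energy difference has a bounded probability density.
At fixed $J$ the same holds for $B\cdot(\phi-\phi')$, with a bound uniform in $J$.
Hence the joint density is below some $C$, for all pairs of vacua of the block.
If $\nu\ne\nu'$, then $P_\nu-P_{\nu'}$ is a sum of independent terms, at least one of which is of this type.
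So its density is also below $C$.

\item[2)] Let $q(V_0,M_0^2)$ be the number of vacua that fall in $\Omega$.
Then $\int q={\cal N}\wp$, and 1) gives $\langle\int q^2\rangle\le{\cal N}\wp+C{\cal N}^2\wp^2$.
The Cauchy--Schwarz inequality gives ${\rm area}\,S\ge(\int q)^2/\int q^2$.
Averaging with Jensen's inequality proves eq.~\eqref{eq:scan}.
\end{itemize}
So the mean area of successful bare parameters stays above $1/(C+1)$, however small $\wp$ is, once
\begin{equation}
N\ \ge\ \frac{\ln(1/\wp)}{\ln r}
\end{equation}
with $N$ a multiple of $n$.
A landscape of $2^N$ vacua needs $N\ge\ln(1/\wp)/\ln2-{\cal O}(1)$ to do the same.
As $\wp\to0$, the ratio of the two requirements can be brought arbitrarily close to $\ln2/\ln\rho\approx0.75$.

\subsection*{Conclusions}
The number of vacua per scalar that a renormalizable potential can reach lies in the range
\begin{equation}
2.532\ \le\ \lim_{N\to\infty}\Nmax(N)^{1/N}\ \le\ 3 .
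\end{equation}
The lower end exceeds both the value 2 of the landscapes in~\cite{Strumia,ADK,GST} and the value $\sqrt5$ obtained by copying the best small example known to me.
Asymptotically, anthropic scanning then needs a quarter fewer scalars than with double wells.

\smallskip

Two questions remain open.
First, I have not determined the limit. Any quartic with a better $g(z)$ would raise the lower bound through the same Lemma.
Second, the potentials built here occupy an open set of couplings, but they involve hierarchies whose size I have not estimated.
The result concerns what renormalizability allows, and does not describe a typical potential (see~\cite{DM} for random polynomials).
Whether comparably rich landscapes arise without such hierarchies is the more physical question.

\begin{thebibliography}{99}\small
\bibitem{Weinberg} S.~Weinberg, `Anthropic bound on the cosmological constant', Phys.\ Rev.\ Lett.\ 59 (1987) 2607.
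\bibitem{ABDS} V.~Agrawal, S.M.~Barr, J.F.~Donoghue, D.~Seckel, Phys.\ Rev.\ D 57 (1998) 5480 [hep-ph/9707380].
\bibitem{Strumia} A.~Strumia, `Is nature natural?', arXiv preprint (September 2024).
\bibitem{ADK} N.~Arkani-Hamed, S.~Dimopoulos, S.~Kachru, `Predictive landscapes and new physics at a TeV' [hep-th/0501082].
\bibitem{GST} P.~Ghorbani, A.~Strumia, D.~Teresi, `A landscape for the cosmological constant and the Higgs mass' [arXiv:1911.01441].
\bibitem{Colliders} `Landscapes at Colliders' [arXiv:2512.18001].
\bibitem{CLR} M.D.~Choi, T.Y.~Lam, B.~Reznick, `Real zeros of positive semidefinite forms I', Math.\ Z.\ 171 (1980) 1.
\bibitem{MO} MathOverflow discussion, `Can a real quartic polynomial in two variables have more than 4 isolated local minima?' (2023). Quoted from memory, and used only for comparison.
\bibitem{Durfee} A.~Durfee, N.~Kronenfeld, H.~Munson, J.~Roy, I.~Westby, `Counting critical points of real polynomials in two variables', Amer.\ Math.\ Monthly 100 (1993) 255.
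\bibitem{RTV} F.~Ronga, A.~Tognoli, T.~Vust, `The number of conics tangent to five given conics: the real case', Rev.\ Mat.\ Univ.\ Complut.\ Madrid 10 (1997) 391.
\bibitem{Sottile} F.~Sottile, `Real Schubert calculus: polynomial systems and a conjecture of Shapiro and Shapiro', Experiment.\ Math.\ 9 (2000) 161.
\bibitem{Horn} M.~Hall, M.~Newman, `Copositive and completely positive quadratic forms', Proc.\ Cambridge Philos.\ Soc.\ 59 (1963) 329.
\bibitem{BHORS} G.~Blekherman, J.~Hauenstein, J.C.~Ottem, K.~Ranestad, B.~Sturmfels, `Algebraic boundaries of Hilbert's SOS cones', Compos.\ Math.\ 148 (2012) 1717.
\bibitem{Lueker} G.S.~Lueker, `Exponentially small bounds on the expected optimum of the partition and subset sum problems', Random Structures Algorithms 12 (1998) 51.
\bibitem{DM} J.-P.~Dedieu, G.~Malajovich, `On the number of minima of a random polynomial' [math/0702360].
\end{thebibliography}
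\end{document}
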